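\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title[Partial linear eigenvalue statistics]{A short proof of the central limit theorem for partial linear eigenvalue statistics of Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao, Pan and Zhou proved central limit theorems for the sums $\sum_{\lambda_l\le u}f(\lambda_l)$ and $\sum_{l\le k}f(\lambda_l)$ over the ordered eigenvalues of a complex Wigner matrix, together with a functional limit theorem for the second sum. We derive their results from one moment inequality, whose proof is elementary and is given in full. For the statistics with fluctuations of order one, the only central limit theorem we quote is the one for polynomials, and no rigidity, level repulsion or comparison with GUE is needed. The case of logarithmic variance reduces, as in the original work, to the known theorem for the counting function. The argument needs only two derivatives of $f$, and it gives the functional limit theorem up to both edges of the spectrum.
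\end{abstract}

\maketitle

\section{Introduction}

A complex Wigner matrix is a Hermitian matrix $M_n=n^{-1/2}(w_{jk})_{j,k=1}^n$ whose entries $w_{jk}$, $j\le k$, are independent and centered, with $\E|w_{jk}|^2=1$ for $j<k$. Their laws may depend on $j,k$ and $n$. We always assume the following.

\medskip
\noindent\emph{Condition $\mathbf M$. We have $\E w_{ll}^2=1$, and $\E w_{jk}^2=0$, $\E|w_{jk}|^4=2$ for $j<k$. Moreover, $\sup_{n,j,k}\E|w_{jk}|^p<\infty$ for every $p\geq 1$.}
\medskip

Bao, Pan and Zhou \cite{BPZ} work under a stronger hypothesis, which we need only in Theorem \ref{th.clt}(i). It refers to the Gaussian Unitary Ensemble (GUE), whose entries $w_{jk}$ are standard real Gaussians on the diagonal and standard complex Gaussians off it.

\medskip
\noindent\emph{Condition $\mathbf C$. The variables $w_{ll}$, $\re w_{jk}$, $\im w_{jk}$ $(j<k)$ are independent, and each takes at least three values. Their moments agree with those of GUE up to order four off the diagonal and up to order two on it. For some constants $C,C'$, every entry satisfies $\PP(|w_{jk}|\ge t^C)\le e^{-t}$ for $t\ge C'$.}
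\medskip

Write $\lambda_1\le\dots\le\lambda_n$ for the eigenvalues of $M_n$ and $F_n$ for their empirical distribution function. By Wigner's theorem, $F_n$ converges in probability to the distribution function $F_{sc}$ with density $\frac1{2\pi}\sqrt{(4-x^2)_+}$. For smooth $\varphi$, the linear statistic $\mathcal L_n[\varphi]=\sum_l\varphi(\lambda_l)$ has Gaussian fluctuations of order one; see \cite{BY,LP,S}. The limiting variance is $V[\varphi]=V[\varphi,\varphi]$, where
\begin{equation}\label{eq.V}
V[\varphi,\psi]=\frac1{4\pi^2}\int_{-2}^2\int_{-2}^2
\frac{\varphi(\lambda)-\varphi(\mu)}{\lambda-\mu}\,
\frac{\psi(\lambda)-\psi(\mu)}{\lambda-\mu}\,
\frac{(4-\lambda\mu)\,d\lambda\, d\mu}{\sqrt{4-\lambda^2}\sqrt{4-\mu^2}}.
\end{equation}

The partial linear eigenvalue statistics of \cite{BPZ} are
\[
\mathcal A_n[f;u]=\sum_{l=1}^nf(\lambda_l)\one_{\{\lambda_l\le u\}},\qquad
\mathcal B_n[f;k]=\sum_{l=1}^kf(\lambda_l).
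\]
The theory for smooth functions covers neither of them. The test function in the first has a jump or a corner at $u$, and the second depends on the order of the eigenvalues. As in \cite{BPZ}, put
\[
f_u(x)=(f(x)-f(u))\one_{\{x\le u\}},\qquad m[f;u]=n\int_{-2}^uf\,dF_{sc},
\]
and for $t\in[0,1]$ define $\gamma_t\in[-2,2]$ by $F_{sc}(\gamma_t)=t$. Let $\mathcal U$ be an open interval containing $[-2,2]$. By $C^r(\mathcal U)$ we mean the real Borel functions on $\mathbb R$ that have $r$ continuous derivatives on $\mathcal U$.

\begin{thm}\label{th.clt}
Assume Condition $\mathbf M$ and let $f\in C^2(\mathcal U)$.

(i) If Condition $\mathbf C$ holds, $u\in(-2,2)$ and $f(u)\ne0$, then
\[
\frac{\mathcal A_n[f;u]-m[f;u]}{\sqrt{\frac{f^2(u)}{2\pi^2}\log n}}\dto N(0,1).
\]
For GUE it is enough that $f\in C^1(\mathcal U)$.

(ii) If $u\in[-2,2]$ and $f(u)=0$, then $\mathcal A_n[f;u]-m[f;u]\dto N(0,V[f_u])$.

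(iii) If $k/n\to t\in[0,1]$, then $\mathcal B_n[f;k]-m[f;\gamma_{k/n}]\dto N(0,V[f_{\gamma_t}])$.
\end{thm}

The partial sum process $\mathcal S_n[f;t]$, $0\le t\le1$, is the linear interpolation of the values $\mathcal S_n[f;k/n]=\mathcal B_n[f;k]$, $0\le k\le n$.

\begin{thm}\label{th.proc}
Assume Condition $\mathbf M$ and let $f\in C^2(\mathcal U)$. Then $\mathcal S_n[f;t]-m[f;\gamma_t]$ converges weakly in $C[0,1]$ to the centered Gaussian process whose covariance at $(t_1,t_2)$ is $V[f_{\gamma_{t_1}},f_{\gamma_{t_2}}]$.

Suppose in addition that, for some constants $C$ and $K$, either $|f(x)|\le C(1+|x|)^K$ on $\mathbb R$, or $M_n$ is GUE and $|f(x)|\le Ce^{Kx^2}$ on $\mathbb R$. Then $\E\mathcal S_n[f;t]-m[f;\gamma_t]\to0$ uniformly in $t$, so $\mathcal S_n[f;t]-\E\mathcal S_n[f;t]$ has the same limit.
\end{thm}

\begin{rem}
These statements contain the four main theorems of \cite{BPZ}. There $u$ and $t$ stay away from the edges, and $f$ has three or four derivatives, except in (i) for GUE. A remark in \cite{BPZ} suggests that the functional theorem should extend to $t=1$.
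\end{rem}

The proof in \cite{BPZ} first treats GUE, by adapting the method of \cite{LP} and using asymptotics of the Hermite kernel. It then passes to Wigner matrices through a comparison theorem that rests on level repulsion and delocalization. Ordered eigenvalues are controlled by the rigidity theorem of \cite{EYY} and by variance bounds for single eigenvalues.

Two later approaches are close to ours. Sosoe and Wong \cite{SW} proved the CLT, centered at the expectation, for test functions in $H^{1+\varepsilon}$; this covers $f_u$ after a cutoff. Their proof uses the strong local semicircle law and rigidity. Landon and Sosoe \cite{LS} obtained CLTs for $\mathcal A_n$ and $\mathcal B_n$ without matching moments, for $f\in C^3$ with $f'$ supported in the bulk. They deduce these from a mesoscopic CLT, proved by cumulant expansions and local laws. See \cite{LS2} for much rougher test functions.

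We need much less information about the spectrum. Fix $0<\epsilon<1/2$ such that $I=[-2-\epsilon,2+\epsilon]\subset\mathcal U$, and set
\[
\Omega_n=\{\|M_n\|\le2+\epsilon\},\qquad \nu_n=n(dF_n-dF_{sc}),\qquad
X_n[\varphi]=\one_{\Omega_n}\int_I\varphi\,d\nu_n .
\]
Let $\mathcal D$ be the space of functions $\varphi$ on $I$ that are indefinite integrals of a real function $\varphi'$ of bounded variation. We write $\|\varphi'\|_{BV}$ for $\sup_I|\varphi'|$ plus the total variation of $\varphi'$ on $I$. For a random variable $\xi$, let $\|\xi\|_p=(\E|\xi|^p)^{1/p}$. Our main tool is the following inequality.

\begin{thm}\label{th.key}
There is a constant $C$ such that, for all $n$ and all $\varphi\in\mathcal D$,
\begin{equation}\label{eq.key}
\|X_n[\varphi]\|_4\le C\,\|\varphi'\|_{L^1(I)}^{1/2}\,\|\varphi'\|_{BV}^{1/2}.
\end{equation}
\end{thm}

This inequality does three jobs. It carries the CLT from polynomials to $f_u$, including the centering. Applied to $f_u-f_v$, it is Kolmogorov's tightness criterion. Finally, by convexity, the error made in replacing an index by a threshold is at most an increment of a tight process (Lemma \ref{lem.order}), and this takes the place of rigidity.

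The ingredients have precedents. The martingale estimate in Section 2, and the plan of combining a resolvent bound with a density argument, follow Shcherbina \cite{S}. Lemma \ref{lem.apriori} is a rudimentary form of the bootstrap used for local laws \cite{ESY,BK}. That the imaginary part of the Stieltjes transform is stable at all energies was observed in \cite{CMS}, where a bound sharper than Lemma \ref{lem.res} is proved for subgaussian entries by a much longer argument. Formula \eqref{eq.green} is a real version of the Helffer--Sj\"ostrand formula, and we estimate it in the customary way; compare \cite[Section 4]{LS}. The idea of Lemma \ref{lem.order} goes back to Vervaat's work \cite{V} on integrated empirical and quantile processes.

Below, $C$ denotes a constant that may change from line to line. It may depend on the moment bounds, on $\epsilon$ and on $f$, but not on $n$. Section 2 estimates the Stieltjes transform, and Section 3 deduces Theorem \ref{th.key}. Section 4 proves Theorem \ref{th.clt}(i) and (ii). Section 5 proves Theorem \ref{th.proc} and Theorem \ref{th.clt}(iii). The Appendix states the random matrix results that we quote, all of which predate \cite{BPZ}. One of them is the CLT for the counting function, that is, the case $f\equiv1$ of (i). It is also an input in \cite{BPZ}. We do not reprove it, and we use it only for (i).

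\section{Preliminaries}

Throughout this section $z=x+iy$ with $|x|\le4$ and $0<y\le2$, so that $|z|\le5$. Let $R=(M_n-z)^{-1}$ and $s_n=n^{-1}\Tr R$. The Stieltjes transform $s=s(z)$ of the semicircle law satisfies $1+zs+s^2=0$, $\im s>0$ and $|s|\le1$. Our aim is the following bound.

\begin{lem}\label{lem.res}
Uniformly in $z$, we have $\|\im(s_n-s)\|_4\le C n^{-1}y^{-3/2}$.
\end{lem}

Let $R^{(j)}$ be the resolvent of the matrix obtained by deleting row and column $j$ of $M_n$. Let $a_j$ be the $j$th column of $M_n$ without its diagonal entry, and let $\E_j$ be the expectation over the entries of row $j$. Define
\[
b=z+s_n,\qquad b_j=z+\frac1n\Tr R^{(j)},\qquad
q_j=z-\frac{w_{jj}}{\sqrt n}+a_j^*R^{(j)}a_j,\qquad \xi_j=q_j-b_j .
\]
Then $b_j$ does not depend on row $j$, and $\E_j\xi_j=0$. Each $h\in\{b,b_j,q_j\}$ has the form $z+c+\sum_lc_l/(\mu_l-z)$ with $c,\mu_l$ real and $c_l\ge0$. Hence, with a prime denoting $d/dz$,
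\begin{equation}\label{eq.herg}
\im h\ge y,\qquad |h'|\le\frac{\im h}y\le\frac{|h|}y .
\end{equation}
By Schur's formula, $-q_j$ is the ratio of $\det(M_n-z)$ to its $j$th principal minor. Cramer's rule, logarithmic differentiation and \eqref{eq.herg} therefore give
\begin{equation}\label{eq.schur}
R_{jj}=-\frac1{q_j},\qquad \Tr R-\Tr R^{(j)}=-\frac{q_j'}{q_j},\qquad |b-b_j|\le\frac1{ny}.
\end{equation}
Next apply Lemma \ref{lem.quad} to $R^{(j)}$ and to $y(R^{(j)})^2$. Since $1+n^{-1}\Tr|R^{(j)}|^2=\im b_j/y$ and $y^2\Tr|R^{(j)}|^4\le\Tr|R^{(j)}|^2$, we obtain for $p\ge2$
\begin{equation}\label{eq.xi}
\E_j|\xi_j|^p+\E_j|y\xi_j'|^p\le C_p\Big(\frac{|b_j|}{ny}\Big)^{p/2}.
\end{equation}
We also need to know that the denominators $b_j$ and $q_j$ are rarely small.

\begin{lem}\label{lem.apriori}
If $y\ge n^{-2/3}$, then $\|1/b_j\|_2+\|1/q_j\|_2\le C$ for every $j$.
\end{lem}

\begin{proof}
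We always have $|b_j|,|q_j|\ge n^{-2/3}$, so we may assume that $n$ is large. Consider the event
\[
\mathcal E(z)=\big\{|b|\ge\tfrac1{24}\ \text{ and }\ |q_j-b|>\tfrac13|b|\text{ for some }j\big\}.
\]
Since $|b-b_j|\le n^{-1/3}$, on this event some $j$ satisfies $|b_j|\ge1/25$ and $|\xi_j|>|b_j|/4$. Markov's inequality and \eqref{eq.xi} with $p=24$ give $\PP(\mathcal E(z))\le Cn(ny)^{-12}\le Cn^{-3}$.

Suppose that $\mathcal E(z)$ does not occur and $|b|\ge1/24$. Then $|q_j|\ge\frac23|b|$ and $|1-b/q_j|\le\frac12$ for all $j$. Averaging over $j$ gives $|1+b(b-z)|\le\frac12$. Thus $|b|(|b|+5)\ge\frac12$, which forces the better bound $|b|\ge1/12$.

Now let $z_k=x+i2^ky$ for $0\le k\le k_0$, where $k_0\geq0$ is the least integer with $2^{k_0}y\ge1$. By \eqref{eq.herg}, $|b(z_{k_0})|\ge1$ and $|\partial_y\log|b||\le1/y$, so $|b(z_k)|\ge\frac12|b(z_{k+1})|$. If none of the events $\mathcal E(z_k)$ occurs, downward induction gives $|b(z_k)|\ge1/12$ for every $k$. In particular $|b_j(z)|,|q_j(z)|\ge1/25$. The remaining event has probability at most $Cn^{-3}\log n$, and on it $|b_j|^{-2},|q_j|^{-2}\le n^{4/3}$.
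\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.res}]
Put $\beta=n^{-1}y^{-3/2}$ and $\bar s=\E s_n$. We first take $y\ge n^{-2/3}$.

\emph{The fluctuation.} The variable $T_j=\Tr R^{(j)}-b_j'/b_j$ does not depend on row $j$. By \eqref{eq.schur} and \eqref{eq.herg},
\[
|\Tr R-T_j|=\Big|\frac{q_j'}{q_j}\,\frac{\xi_j}{b_j}-\frac{\xi_j'}{b_j}\Big|
\le\frac{|\xi_j|+|y\xi_j'|}{y|b_j|}.
\]
So \eqref{eq.xi} and Lemma \ref{lem.apriori} give $\|\Tr R-T_j\|_4\le Cn^{-1/2}y^{-3/2}$. Reveal the rows of $M_n$ one at a time. The $j$th martingale difference of $\Tr R$ equals that of $\Tr R-T_j$, so its $L^4$ norm is at most $2\|\Tr R-T_j\|_4$. By the inequalities of Burkholder and Minkowski,
\begin{equation}\label{eq.fluct}
\|s_n-\bar s\|_4\le\frac Cn\Big(\sum_{j=1}^n\|\Tr R-T_j\|_4^2\Big)^{1/2}\le C\beta .
\end{equation}

\emph{The mean.} We have the identity
\[
1+bR_{jj}=\frac{\xi_j}{b_j}-\frac{\xi_j^2}{b_jq_j}+\frac{b_j-b}{q_j}.
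\]
The first term has mean zero. By \eqref{eq.xi}, $\|\xi_j^2/b_j\|_2\le C/(ny)$. Hence the Cauchy--Schwarz inequality, \eqref{eq.schur} and Lemma \ref{lem.apriori} bound the means of the other two terms by $C/(ny)=C\beta\sqrt y$. The average of the left side over $j$ is $1+zs_n+s_n^2$. Together with \eqref{eq.fluct}, this gives
\[
|\bar s-s|\,|\bar s-\tilde s|=|1+z\bar s+\bar s^2|\le C\beta(\beta+\sqrt y),
\]
where $\tilde s=-z-s$ is the other root of the quadratic. Let $r$ be the smaller of the two factors on the left. The larger factor is at least $r$, and it is also at least $\frac12|s-\tilde s|=\frac12|z^2-4|^{1/2}\ge\frac12\sqrt y$. Therefore $r(r+\sqrt y)\le C\beta(\beta+\sqrt y)$, which implies $r\le C\beta$. Both factors are at least $|\im(\bar s-s)|$, because
\[
\im(\bar s-\tilde s)=\im\bar s+\im s+y\ge|\im(\bar s-s)| .
\]
Thus $|\im(\bar s-s)|\le C\beta$. With \eqref{eq.fluct}, this proves the lemma for $y\ge n^{-2/3}$.

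\emph{Small $y$.} Let $y<y_0=n^{-2/3}$. The function $y\im s_n(x+iy)$ increases with $y$, and we have just shown that $\|\im s_n(x+iy_0)\|_4\le C$. Hence
\[
\|\im(s_n-s)\|_4\le Cy_0/y+1\le C(y_0/y)^{3/2}=C\beta .\qedhere
\]
\end{proof}

\section{Moment inequality for linear eigenvalue statistics}

\begin{proof}[Proof of Theorem \ref{th.key}]
The function
\[
H(x+iy)=n\im(s_n-s)(x+iy)=\int\frac{y}{(\lambda-x)^2+y^2}\,d\nu_n(\lambda)
\]
is harmonic in the upper half plane. In particular,
\[
\partial_xH(z)=\frac2{\pi y}\int_0^{2\pi}H\big(z+\tfrac y2e^{i\omega}\big)\cos\omega\,d\omega .
\]
Lemma \ref{lem.res} therefore gives
\begin{equation}\label{eq.H}
\|H(z)\|_4\le Cy^{-3/2},\qquad\|\partial_xH(z)\|_4\le Cy^{-5/2}\qquad(|x|\le3,\ 0<y\le1).
\end{equation}

Write $A=\|\varphi'\|_{L^1(I)}$ and $B=\|\varphi'\|_{BV}$, so that $A\le5B$. Fix a smooth function $\chi$, supported in $[-3,3]$ and equal to $1$ on $[-5/2,5/2]$. Set $\psi(x)=\chi(x)\int_{-\infty}^x\varphi'\one_I$. Then $\psi-\varphi$ is constant on $I$. Since $\nu_n$ has total mass zero, $X_n[\varphi]=\one_{\Omega_n}\int\psi\,d\nu_n$. Also $\|\psi\|_{L^1}+\|\psi'\|_{L^1}\le CA$, and $\psi'$ has total variation at most $CB$.

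Let $U(y)=\int\psi(x)H(x+iy)\,dx$. The Poisson kernel is an approximate identity, so $U(0+)=\pi\int\psi\,d\nu_n$. By harmonicity and integration by parts,
\[
U''(y)=\int\psi'(x)\,\partial_xH(x+iy)\,dx=-\int H(x+iy)\,d\psi'(x).
\]
Using \eqref{eq.H} in these three integrals, we find
\begin{equation}\label{eq.U}
\|U(y)\|_4\le CAy^{-3/2},\qquad\|U''(y)\|_4\le Cy^{-3/2}\min(A/y,B).
\end{equation}
For fixed $n$, the bound $|H|\le n/y$ gives $U''(y)=O(1/y)$, and hence $yU'(y)\to0$ as $y\to0$.

Take $\theta(y)=y(1-y^2)^2$. It satisfies $\theta(0)=\theta(1)=\theta'(1)=0$, $\theta'(0)=1$, and $|\theta|+|\theta''|\le Cy$ on $[0,1]$. Integrating $(\theta U'-\theta'U)'$ over $(0,1)$ yields
\begin{equation}\label{eq.green}
\pi\int\psi\,d\nu_n=\int_0^1\big(\theta U''-\theta''U\big)\,dy .
\end{equation}
By \eqref{eq.U} and Minkowski's inequality,
\[
\|X_n[\varphi]\|_4\le C\int_0^1y^{-1/2}\big(\min(A/y,B)+A\big)\,dy\le C\big(4\sqrt{AB}+2A\big)\le C\sqrt{AB}.\qedhere
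\]
\end{proof}

\section{CLTs for Wigner matrices}

\begin{lem}\label{lem.clt}
For every $\varphi\in\mathcal D$, we have $X_n[\varphi]\dto N(0,V[\varphi])$ and $\E X_n[\varphi]\to0$.
\end{lem}

\begin{proof}
Let $p_k$ be the polynomial with $p_k(0)=\varphi(0)$ whose derivative is the $k$th Bernstein polynomial of $\varphi'$ on $I$. Passing to Bernstein polynomials increases neither the supremum norm nor the total variation, and they converge at every point of continuity \cite{Lo}. Thus $\|p_k'\|_{BV}\le\|\varphi'\|_{BV}$ and $\|p_k'-\varphi'\|_{L^1(I)}\to0$. By \eqref{eq.key},
\[
\sup_n\|X_n[\varphi]-X_n[p_k]\|_4\longrightarrow0\qquad(k\to\infty).
\]
For each $k$, Lemmas \ref{lem.norm} and \ref{lem.poly} give $X_n[p_k]\dto N(0,V[p_k])$. The difference quotients of $p_k$ converge boundedly to those of $\varphi$, so $V[p_k]\to V[\varphi]$ by dominated convergence in \eqref{eq.V}. This proves the first claim. The second follows because $X_n[\varphi]$ is bounded in $L^4$.
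\end{proof}

\begin{proof}[Proof of Theorem \ref{th.clt}(i) and (ii)]
On $\Omega_n$, whose probability tends to one,
\begin{equation}\label{eq.dec}
\mathcal A_n[f;u]-m[f;u]=X_n[f_u]+f(u)\,n\big(F_n(u)-F_{sc}(u)\big).
\end{equation}
If $f\in C^2(\mathcal U)$, then $f_u\in\mathcal D$, with derivative $f'\one_{\{x\le u\}}$. So (ii) is a case of Lemma \ref{lem.clt}. Part (i) follows from \eqref{eq.dec} and Lemma \ref{lem.count}, since $X_n[f_u]$ is bounded in probability.

It remains to check this boundedness for GUE and $f\in C^1(\mathcal U)$. Extend $f_u|_I$ to a Lipschitz function $\varphi$ that is constant on each side of $I$. By the Hoffman--Wielandt inequality, $\mathcal L_n[\varphi]$ is a Lipschitz function of $n^2$ independent standard real Gaussians, with constant $\sup_I|f'|$. The Gaussian Poincar\'e inequality bounds its variance by $\sup_I|f'|^2$. Finally, integration by parts and Lemma \ref{lem.GT} give $|\E\int\varphi\,d\nu_n|\le C\|\varphi'\|_{L^1}$.
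\end{proof}

\section{Partial sum process for Wigner matrices}

We first let the threshold vary. For $f\in C^2(\mathcal U)$, define the continuous process
\[
Z_n^f(u)=X_n[f_u],\qquad u\in I .
\]

\begin{lem}\label{lem.tight}
The process $Z_n^f$ converges weakly in $C(I)$ to the centered Gaussian process with covariance $V[f_u,f_v]$. Moreover, $\sup_u|\E Z_n^f(u)|\to0$ and
\begin{equation}\label{eq.holder}
\Big\|\sup_{u\ne v}\frac{|Z_n^f(u)-Z_n^f(v)|}{|u-v|^{1/5}}\Big\|_4\le C .
\end{equation}
\end{lem}

\begin{proof}
For $v<u$, the derivative of $f_u-f_v$ is $f'\one_{(v,u]}$. Its $L^1$ norm is at most $C|u-v|$, and its $BV$ norm is at most $C$. So \eqref{eq.key} gives
\[
\E|Z_n^f(u)-Z_n^f(v)|^4\le C|u-v|^2 .
\]
Since $1/5<1/4$, Kolmogorov's criterion \cite[Theorem I.2.1]{RY} yields \eqref{eq.holder}. As $Z_n^f$ vanishes at the left endpoint of $I$, tightness follows. Lemma \ref{lem.clt}, applied to linear combinations of the $f_u$, identifies the finite-dimensional limits. It also shows that $\E Z_n^f\to0$ pointwise. These functions are equicontinuous by \eqref{eq.holder}, so the convergence is uniform.
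\end{proof}

Let $Y_n$ be the process $Z_n^f$ for $f(x)=-x$. On $\Omega_n$ we have $Y_n=\Phi_n-\Phi$, where
\[
\Phi_n(u)=\sum_{l=1}^n(u-\lambda_l)_+,\qquad\Phi(u)=n\int(u-x)_+\,dF_{sc}(x).
\]
Let $\hat\gamma_t=\lambda_{\max(1,\lceil nt\rceil)}$ be the empirical quantile. The next lemma is deterministic.

\begin{lem}\label{lem.order}
On $\Omega_n$, for every $t\in[0,1]$,
\[
\big|\mathcal S_n[f;t]-m[f;\gamma_t]-Z_n^f(\gamma_t)\big|\le\sup_I|f'|\cdot\big(Y_n(\gamma_t)-Y_n(\hat\gamma_t)\big).
\]
\end{lem}

\begin{proof}
Write $\gamma=\gamma_t$ and $\hat\gamma=\hat\gamma_t$. We have $\mathcal S_n[f;t]=\sum_l\alpha_lf(\lambda_l)$, where the weights $\alpha_l=\min(1,(nt-l+1)_+)$ lie in $[0,1]$ and sum to $nt$. Since $m[f;\gamma]=n\int f_\gamma\,dF_{sc}+ntf(\gamma)$,
\[
\mathcal S_n[f;t]-m[f;\gamma]-Z_n^f(\gamma)=\sum_l\big(\alpha_l-\one_{\{\lambda_l\le\gamma\}}\big)\big(f(\lambda_l)-f(\gamma)\big).
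\]
Each product $(\alpha_l-\one_{\{\lambda_l\le\gamma\}})(\lambda_l-\gamma)$ is nonnegative. Hence the absolute value of this sum is at most $\sup_I|f'|$ times
\[
\sum_l\big(\alpha_l-\one_{\{\lambda_l\le\gamma\}}\big)(\lambda_l-\gamma)=\Phi_n(\gamma)-\Phi_n(\hat\gamma)+nt(\hat\gamma-\gamma).
\]
Here we used $\sum_l\alpha_l(\lambda_l-\hat\gamma)=-\Phi_n(\hat\gamma)$, which holds because $\alpha_l=1$ when $\lambda_l<\hat\gamma$ and $\alpha_l=0$ when $\lambda_l>\hat\gamma$. Finally, $\Phi$ is convex and $\Phi'(\gamma)=nt$, so $nt(\hat\gamma-\gamma)\le\Phi(\hat\gamma)-\Phi(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.proc}]
By Wigner's theorem and Lemma \ref{lem.norm}, $\hat\gamma_t\to\gamma_t$ in probability for each $t\in[0,1]$. Both sides are monotone in $t$ and the limit is continuous, so $\kappa_n=\sup_t|\hat\gamma_t-\gamma_t|$ tends to zero in probability. Also $\kappa_n\le5$ on $\Omega_n$. Lemma \ref{lem.order}, the bound \eqref{eq.holder} for $Y_n$ and H\"older's inequality now give
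\begin{equation}\label{eq.err}
\E\Big[\one_{\Omega_n}\sup_t\big|\mathcal S_n[f;t]-m[f;\gamma_t]-Z_n^f(\gamma_t)\big|\Big]\le C\big\|\one_{\Omega_n}\kappa_n^{1/5}\big\|_{4/3}\longrightarrow0 .
\end{equation}
Since $\PP(\Omega_n)\to1$ and $t\mapsto\gamma_t$ is continuous, the weak convergence follows from Lemma \ref{lem.tight}.

For the statement about expectations, \eqref{eq.err} and Lemma \ref{lem.tight} leave only the contribution of $\Omega_n^c$. Uniformly in $t$, it is at most
\[
Cn\,\big\|1+\max_l|f(\lambda_l)|\big\|_2\;\PP(\Omega_n^c)^{1/2}.
\]
By Lemma \ref{lem.norm}, it suffices to bound this $L^2$ norm by a power of $n$. If $f$ has polynomial growth, this follows from $\|M_n\|\le\sum_{j,k}|w_{jk}|$ and the moment bounds. For GUE and large $n$, the median of $\|M_n\|$ is at most $3$, so Gaussian concentration gives $\PP(\|M_n\|>3+r)\le e^{-nr^2/2}$ for $r>0$. Hence $\E e^{2K\|M_n\|^2}\le C$ for large $n$.
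\end{proof}

\begin{proof}[Proof of Theorem \ref{th.clt}(iii)]
We have $\mathcal B_n[f;k]=\mathcal S_n[f;k/n]$, and the map $(g,t)\mapsto g(t)$ is continuous on $C[0,1]\times[0,1]$. The claim follows from Theorem \ref{th.proc}.
\end{proof}

\section{Appendix}

We list the known results on random matrices used above, other than Wigner's theorem. The first three are classical.

\begin{lem}[{\cite[Lemma B.26]{BS}}]\label{lem.quad}
Let $p\ge2$. Let the vector $w$ have independent centered complex entries of variance one, with moments of order $2p$ at most $\mu$. Then, for every deterministic square matrix $A$ of matching size,
\[
\E|w^*Aw-\Tr A|^p\le C_{p,\mu}(\Tr AA^*)^{p/2}.
\]
\end{lem}

\begin{lem}\label{lem.norm}
Under Condition $\mathbf M$, for all $\eta,D>0$ we have $\PP(\|M_n\|>2+\eta)\le C_{\eta,D}\,n^{-D}$.
\end{lem}

This is the norm bound given by the moment method, after truncation of the entries at a small power of $n$; see \cite{FK} and \cite[Section 5.1]{BS}. A sharper bound under the same moment assumptions is in \cite{BK}.

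\begin{lem}[{\cite[Theorem 1.1]{BY}}]\label{lem.poly}
Under Condition $\mathbf M$, $\int p\,d\nu_n\dto N(0,V[p])$ for every real polynomial $p$.
\end{lem}

The theorem in \cite{BY} allows analytic test functions and general second and fourth moments. For the moments in Condition $\mathbf M$, its limiting mean is zero. Its limiting variance is $\sum_{l\ge1}l\tau_l^2$ with $\tau_l=\frac1\pi\int_0^\pi p(2\cos\omega)\cos(l\omega)\,d\omega$, which is the Chebyshev form of \eqref{eq.V}.

The last two results enter only in Theorem \ref{th.clt}(i), where they are also used in \cite{BPZ}.

\begin{lem}[\cite{G,TV,DV}]\label{lem.count}
Under Condition $\mathbf C$, for $u\in(-2,2)$,
\[
\frac{n(F_n(u)-F_{sc}(u))}{\sqrt{\frac1{2\pi^2}\log n}}\dto N(0,1).
\]
\end{lem}

For GUE this is in \cite{G}. The extension is derived in \cite[Section 2]{DV} from the Four Moment Theorem of \cite{TV}, which requires only two matching moments on the diagonal.

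\begin{lem}[\cite{GT}]\label{lem.GT}
For GUE, $\sup_x|\E F_n(x)-F_{sc}(x)|\le C/n$.
\end{lem}

\end{document}
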